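\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,float,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
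\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{Schubert compactifications separate tensor orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear space of matrices $L$, or equivalently a tensor of order three, has a Schubert compactification $Y_L$ in a Grassmannian. Galgano, Gesmundo and Keneshlou asked how much of $L$ this geometry remembers, and recovered the regular part of a pencil. We prove that the homology classes of the Schubert varieties of the Kronecker products $L\otimes M$ determine $L$ up to row and column operations. This holds in every dimension, with no genericity or stability hypothesis, and auxiliary spaces $M$ of polynomial size suffice. If $L$ has no repeated block, the Pl\"ucker degrees are already enough; in general they are not. The proof uses almost split morphisms to construct sheaves at infinity that detect the blocks of $L$, and shows that a suitable product of their classes does not vanish. Finally, after adding a border of free entries, Schubert classes decide membership in any closed invariant set of tensors. In particular, they characterise degeneration and border rank.
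\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Intersection numbers on a compactification are discrete data, but in favourable cases they remember the object that was compactified. A classical Schubert variety is the closure of a space of matrices with a prescribed pattern of zeros, and its homology class gives back the pattern. A matroid Schubert variety is the closure of a linear subspace of $\bbC^n$ in $(\bbP^1)^n$, and its class gives back the matroid \cite{AB}.

Both are instances of one construction. Let $V,W$ be complex vector spaces of dimensions $n,m$. The graph $\Gamma_X$ of a linear map $X:V\to W$ is a point of $\Gr(n,V\oplus W)$, and the \emph{Schubert variety} of a linear space $L\subseteq\Hom(V,W)$ is
\[
Y_L=\overline{\{\Gamma_X : X\in L\}}\subseteq \Gr(n,V\oplus W).
\]
We call its homology class $[Y_L]$ the \emph{Schubert class} of $L$. Two spaces are \emph{equivalent} if they lie in the same orbit of $\GL(V)\times\GL(W)$. For spaces of dimension $a$, this is isomorphism of the corresponding tensors under $\GL_a\times\GL_n\times\GL_m$.

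Galgano, Gesmundo and Keneshlou \cite{GGK} proposed Schubert varieties as a source of invariants for orbits and orbit closures of tensors. They described $Y_L$ when $\dim L=2$, and proved that this projective surface determines the regular component of the pencil. Their argument rests on Kronecker's normal form, which has no analogue when $\dim L\geq3$. They also observed that, even for pencils, the sizes of the singular blocks are lost.

We show that nothing is lost, in any dimension, if the construction is applied to Kronecker products. For a second linear space of matrices $M$, let $L\otimes M$ be the span of the matrices $X\otimes Y$ with $X\in L$ and $Y\in M$. To state the result, write $L$ as a block diagonal matrix of linear forms with indecomposable blocks, discarding zero rows and columns. We say that $L$ has \emph{no repeated block} if no two of these blocks differ only by row and column operations.

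\begin{thmx}\label{thm: orbits}
There is an absolute constant $\kappa$ such that the following are equivalent for any two linear spaces $L,L'\subseteq\Hom(V,W)$ of the same dimension:
\begin{enumerate}
\item $L$ and $L'$ are equivalent;
\item $[Y_{L\otimes M}]=[Y_{L'\otimes M}]$ for every linear space of matrices $M$;
\item $[Y_{L\otimes M}]=[Y_{L'\otimes M}]$ for every $M$ with at most $(n+m)^\kappa$ rows and columns.
\end{enumerate}
If $L$ has no repeated block, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\deg Y_{L\otimes M}=\deg Y_{L'\otimes M}$ in the Pl\"ucker embedding, for every $M$.
\end{enumerate}
\end{thmx}

Some auxiliary parameter is unavoidable: on a given format a single Schubert class takes finitely many values, whereas tensors have moduli. The hypothesis for (4) cannot be dropped either (Example~\ref{ex: degrees}).

Schubert classes can only decrease under degeneration, so they provide obstructions to inclusions of orbit closures. Our second result says that these obstructions are complete after a simple stabilisation. To a tensor $T\in\bbC^a\otimes\bbC^n\otimes\bbC^m$ we attach a linear space $L_T^+$ of dimension $a+m+1$, obtained by surrounding the slices of $T$ with a border of free entries (Section~\ref{sec: closures}).

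\begin{thmx}\label{thm: closures}
Let $\calZ\subsetneq\bbC^a\otimes\bbC^n\otimes\bbC^m$ be a nonempty Zariski closed set, invariant under $\GL_a\times\GL_n\times\GL_m$. There is a linear space of matrices $M$ such that
\[
T\in\calZ\quad\Longleftrightarrow\quad \sigma_\delta\cdot[Y_{L_T^+\otimes M}]=0,
\]
where $\delta=\dim (L_T^+\otimes M)$ and $\sigma_\delta$ is the special Schubert class. Consequently, $T$ degenerates to $T'$ if and only if $[Y_{L_T^+\otimes M}]-[Y_{L_{T'}^+\otimes M}]$ is effective for every $M$.
\end{thmx}

\subsection{Context}

The study of tensors through intersection numbers belongs to the Bodensee program \cite{DMS,Mic}. Conner and Micha{\l}ek \cite{CM} defined characteristic numbers of tensors by means of complete collineations; see \cite{JPS} for the case of algebras. Gesmundo and Keneshlou \cite{GK} passed from these numbers to the underlying collineation varieties, and \cite{GGK} passed to Schubert varieties, each time in order to distinguish more orbits. To our knowledge, no system of invariants of this kind was known to be complete.

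The form of Main Theorem~\ref{thm: orbits} has two ancestors. The first is Lov\'asz's theorem that homomorphism counts determine a finite structure \cite{Lov}. Its usual analogues for tensors use contractions of tensor networks. These are continuous invariants, and cannot distinguish orbits whose closures meet; see \cite{CY}. The second is Auslander's theorem that the numbers $\dim\Hom(U,-)$ determine a module \cite{Aus}. Derksen, Klep, Makam and Vol\v{c}i\v{c} \cite{DKMV} deduced from it that the ranks of the matrices $\sum X_i\otimes M_i$ determine a \emph{tuple} $(X_1,\dots,X_a)$ up to $\GL_n\times\GL_m$. This is the closest earlier result. Those ranks depend on a basis of $L$, so they are not invariants of the tensor, and taking their generic values destroys completeness (Example~\ref{ex: ranks}). The work in this paper lies in handling the third group $\GL_a$.

Several ingredients are borrowed. Almost split morphisms are due to Auslander and Reiten \cite{ARS}. The link between poles of a rational matrix and the tautological bundle goes back to systems theory \cite{MH}. The divisors in Section~\ref{subsec: nonvanishing} are Deligne pairings \cite{Del}, and we apply to them the solution of Teissier's problem by Boucksom, Favre and Jonsson \cite{BFJ}. As in Lov\'asz's proof, the decisive number is nonzero because it counts automorphisms. In Section~\ref{sec: closures}, central polynomials cut out invariant sets of generating tuples, as in the work of Reichstein and Vonessen \cite{RV}.

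\subsection{Applications}

For pencils, Main Theorem~\ref{thm: orbits} recovers all the Kronecker invariants, including the singular ones. For a space of diagonal matrices whose matroid is simple, the degrees in (4) determine not only the matroid but also its realisation, up to projective equivalence and relabelling.

A nonzero effective class has positive degree. Thus Main Theorem~\ref{thm: orbits} and Lemma~\ref{lem: semicontinuity} show that degrees notice every proper degeneration.

\begin{corollary}
If $L'$ degenerates to $L$ and is not equivalent to it, then $\deg Y_{L'\otimes M}\geq\deg Y_{L\otimes M}$ for every $M$. The inequality is strict for some $M$ with at most $(n+m)^\kappa$ rows and columns.
\end{corollary}

Conner and Micha{\l}ek \cite{CM} suggested that intersection numbers might detect tensors of high rank. By Main Theorem~\ref{thm: closures}, every proper secant variety of a Segre product of three factors is the vanishing locus of a single Schubert coefficient. These invariants therefore have no cactus barrier, unlike the usual bounds from linear flattenings \cite{EGOW,Buc}. This is a completeness statement only: the space $M$ is built from equations of $\calZ$, and we obtain no new explicit lower bound. For explicit equations that distinguish secant from cactus varieties, see \cite{DM}.

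\subsection{Outline}

Along a curve going to infinity, the polar part of a tuple of matrices is a Kronecker module. We construct sheaves supported where this module has a prescribed direct summand, and we prescribe thickenings of the blocks of $L$. A product of the classes of these sheaves can be nonzero for $L'$ only if $L'$ degenerates to the sum of those blocks. To make the product nonzero for $L$ itself, we link the blocks along trees. The second Chern character then recovers their multiplicities. Figure~\ref{fig: flowchart} shows how the steps fit together. The proof of Main Theorem~\ref{thm: closures} is independent of them.

\begin{figure}[H]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners=2pt,text width=4cm,align=center,font=\footnotesize,minimum height=1.3cm},arr/.style={-{Latex},thick}]
\node[box] (a) at (-5,0) {Summands at infinity\\ give degenerations\\ Theorem~\ref{thm: summands}};
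\node[box] (b) at (0,0) {$\ch_2$ measures\\ multiplicities\\ Lemma~\ref{lem: private}};
\node[box] (c) at (5,0) {Tree integrals\\ do not vanish\\ Theorem~\ref{thm: tree}};
\node[box] (d) at (-2.5,-2) {The test number is\\ a sum over matchings\\ Proposition~\ref{prop: expansion}};
\node[box] (e) at (5,-2) {The identity matching\\ contributes\\ Proposition~\ref{prop: nonvanishing}};
\node[box] (f) at (-5,-4) {Schubert classes\\ give the test number\\ Lemma~\ref{lem: polarisation}};
\node[box] (g) at (1.25,-4) {Main Theorem~\ref{thm: orbits}};
\draw[arr] (a)--(d); \draw[arr] (b)--(d); \draw[arr] (c)--(e);
\draw[arr] (d)--(g); \draw[arr] (e)--(g); \draw[arr] (f)--(g);
\end{tikzpicture}
\caption{Structure of the proof of Main Theorem~\ref{thm: orbits}.}
\label{fig: flowchart}
\end{figure}

\section{Preliminaries and motivations}

We work over $\bbC$, and cohomology has rational coefficients. Throughout, $L,L'\subseteq\Hom(V,W)$ have the same dimension $a\geq1$.

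\subsection{Schubert classes and degenerations}

The space $L'$ \emph{degenerates} to $L$ if $L$ lies in the orbit closure of $L'$ in $\Gr(a,\Hom(V,W))$. Equivalently, a basis of $L$ is a limit of tuples $gX'h$ with $X'\in (L')^a$, $g\in\End W$ and $h\in\End V$. Orbits are open in their closures, so two spaces that degenerate to each other are equivalent.

\begin{lemma}\label{lem: semicontinuity}
If $L'$ degenerates to $L$, then $[Y_{L'\otimes M}]-[Y_{L\otimes M}]$ is effective for every $M$.
\end{lemma}

\begin{proof}
Since $L'\otimes M$ degenerates to $L\otimes M$, we may assume $M=\bbC$. Choose a family of spaces over a smooth pointed curve, equal to $L$ at the marked point and equivalent to $L'$ elsewhere. Over the punctured curve the Schubert varieties have class $[Y_{L'}]$. The closure of their family is flat, and its special fibre has $Y_L$ as a component.
\end{proof}

\subsection{Kronecker modules and blocks}

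A \emph{module in $b$ variables} is a tuple $U$ of $b$ linear maps $V_U\to W_U$, that is, a representation of the Kronecker quiver with $b$ arrows. It is \emph{generated} if it is finite dimensional and the sum map $V_U^b\to W_U$ is onto. A generated module is specified by $V_U$ and by the kernel $\Rel U\subseteq V_U^b$ of this map. We may regard it as a generated module in more variables by keeping the same relations. Direct sums, cokernels and pushouts of generated modules are generated.

A \emph{block} is a finite dimensional indecomposable module other than $\bbC\to0$ and $0\to\bbC$. A block is generated, and its maps have no common kernel. Hence a morphism between direct sums of blocks is determined by either of its two components. The endomorphism algebra of a block is local, and we write $\chi$ for its residue map to $\bbC$.

For each block $U$ there is a \emph{left almost split morphism} $f:U\to U^\sharp$ \cite[Sec.~V.1]{ARS}. This means that a morphism from $U$ to a finite dimensional module factors through $f$ if and only if it is not a split monomorphism. One can take for $U^\sharp$ the middle term of the almost split sequence starting at $U$, or the quotient of $U$ by its socle if $U$ is injective. The dimension vector of the last term of the sequence is given by the inverse Coxeter transformation \cite[Sec.~VIII.2]{ARS}, so
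\begin{equation}\label{eq: AR size}
\dim U^\sharp=O(b^2\dim U).
\end{equation}
After discarding summands $0\to\bbC$, we may assume that $U^\sharp$ is generated.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{notation}\label{notation}
Set $\calO=\bbC[[s]]$ and $\bbK=\bbC((s))$. The order $\ord X$ of a matrix over a finite extension of $\bbK$ is the least order of an entry. The matrix is \emph{integral} if $\ord X\geq0$, and we write $X\to B$ if $\ord(X-B)>0$.

\smallskip
Set $N=10n^4$ and $R=\bbC[t]/(t^N)$. If $B=(B^1,\dots,B^a)$ is a module in $a$ variables and $R'$ is an $R$-module, then $B\otimes R'$ is the module in $2a$ variables with maps $B^i\otimes1$ and $B^i\otimes t$.

\smallskip
Fix a basis $X^0\in L^a$ and regard it as a module. Up to summands with zero maps, $X^0\simeq B_1^{\oplus e_1}\oplus\dots\oplus B_p^{\oplus e_p}$ with pairwise non-isomorphic blocks $B_j$. We write:
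\begin{itemize}
\item $V_j,W_j$ for the two spaces of $B_j$;
\item $\pi_j:L\to\Hom(V_j,W_j)$ for the linear map taking $X^0$ to $B_j$;
\item $U_j=B_j\otimes R$ for the \emph{thickening} of $B_j$.
\end{itemize}
The corresponding data for $L'$ carry a prime.
\end{notation}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem: thickening}
If $B,\tilde B$ are direct sums of blocks, then $\Hom(B\otimes R,\tilde B\otimes R')=\Hom(B,\tilde B)\otimes R'$. In particular, thickenings of non-isomorphic blocks are non-isomorphic blocks.
\end{lemma}

\begin{proof}
The first component $h$ of a morphism satisfies $(\tilde B^i\otimes1)(ht-th)=0$ for all $i$, so it commutes with $t$. The second component does too, since $B$ is generated. Thus morphisms are the $R$-linear extensions of morphisms defined on $B\otimes1$. The last claim follows because $\End(B)\otimes R$ is local when $\End(B)$ is.
\end{proof}

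\subsection{Tautological bundles along arcs}

Let $U$ be a generated module in $b$ variables. A tuple $X\in\Hom(V,W)^b$ defines a linear map
\[
X^U:\Hom(V_U,V)\to\Hom(\Rel U,W),\qquad h\mapsto\Bigl((v_1,\dots,v_b)\mapsto\textstyle\sum_i X_ih(v_i)\Bigr).
\]
It has the form $X^U=\sum X_i\otimes M_i$, where the $M_i$ depend only on $U$. For the $i$-th \emph{coordinate module}, with $V_U=\bbC$ and $\Rel U$ the $i$-th coordinate line, we have $X^U=X_i$.

Let $X$ range over an irreducible variety $\calV$, for instance $\calV=L^b$. A \emph{model} of $\calV$ is a projective variety birational to $\calV$ on which the finitely many maps $X\mapsto\Gamma_{X^U}$ under consideration are morphisms. On a model, let $\calH_U$ be the pullback of the tautological subbundle $\calS$ by this map. Chern numbers of these bundles do not depend on the model, and we denote them by $\int_\calV$. Let $\Phi_i$ be the pullback of the Pl\"ucker class of $Y_L$ by the $i$-th variable.

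A superscript $j$ indicates that a construction is applied to the matrices $\pi_j(X_i)$. For example, on a model of $L^b$,
\begin{equation}\label{eq: splitting}
\calH_U\simeq\textstyle\bigoplus_j(\calH_U^j)^{\oplus e_j}\oplus(\text{trivial bundle}).
\end{equation}

An \emph{arc} is a morphism from $\Spec\calO$ to a model whose generic point lands in a dense open set shared with $\calV$. Every point of the model is the centre of an arc. An arc gives a tuple $X$ with entries in $\bbK$, and hence a \emph{polar module}
\[
P(X)=\bigl(X_1,\dots,X_b:\ V\otimes\calO\longrightarrow W\otimes\bbK/\calO\bigr).
\]
We view $P(X)$ as a module over $\bbC$ on which $\calO$ acts by endomorphisms. It is the direct sum of a finite dimensional module and a module with zero maps.

\begin{lemma}\label{lem: bundles}
The pullback of $\calH_U$ to an arc is $\Hom(U,P(X))$. If $f:U\to U'$ is a morphism of generated modules with cokernel $U''$, then $\calH_{U''}$ is a subbundle of $\calH_{U'}$. The quotient $\calH_f=\calH_{U'}/\calH_{U''}$ maps to $\calH_U$, and its pullback to an arc is
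\[
H_f(X)=\{h\in\Hom(U,P(X)) : h\text{ factors through }f\}.
\]
\end{lemma}

\begin{proof}
The pullback of $\calH_U$ consists of the integral vectors of the graph of $X^U$. These correspond to the integral $h$ for which $X^Uh$ is integral, that is, to morphisms $U\to P(X)$. A morphism of generated modules induces a constant linear map taking graph to graph, and hence a map of bundles. Along each arc the sequence
\[
0\to\Hom(U'',P(X))\to\Hom(U',P(X))\to\Hom(U,P(X))
\]
is exact, and its last term is torsion free. So $\calH_{U''}\to\calH_{U'}$ is injective on every fibre, and its cokernel pulls back to $H_f(X)$.
\end{proof}

Set $\phi=c_1+\ch_2$, which is additive in exact sequences. A \emph{test class} is a polynomial with rational coefficients in classes $\phi(\calH_U)$, $\Phi_i^{a-1}$ and $\Phi_i^a$.

\begin{lemma}\label{lem: polarisation}
If $[Y_{L\otimes M}]=[Y_{L'\otimes M}]$ for every $M$, then each test class has the same integral over $L^b$ and over $(L')^b$. It suffices to consider spaces $M$ whose size is polynomial in $a$, $b$ and the total dimension of the modules in the test class. If only the degrees agree, the same conclusion holds for polynomials in the classes $c_1(\calH_U)$.
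\end{lemma}

\begin{proof}
List the modules involved, together with the coordinate modules, as $U^1,\dots,U^r$. For positive integers $w_1,\dots,w_r$, set $U=\bigoplus(U^k)^{\oplus w_k}$. The matrices $M_i$ in $X^U=\sum X_i\otimes M_i$ are linearly independent. If $M_w$ is their span, then $X\mapsto X^U$ identifies $L^b$ with $L\otimes M_w$, and
\[
\int_{L^b}\Bigl(\sum_k w_k\phi(\calH_{U^k})\Bigr)^\ell=\phi(\calS)^\ell\cdot[Y_{L\otimes M_w}].
\]
The left side is a polynomial in $w$ of degree at most $ab$, so its values on $\{1,\dots,ab+1\}^r$ determine it. Its coefficients give the integrals of all monomials in the $\phi(\calH_{U^k})$.

In the cohomology of $Y_L$ we have $(-\phi(\calS))^a=\Phi^a$ and $(-\phi(\calS))^{a-1}=\Phi^{a-1}+\lambda\Phi^a$, where the rational number $\lambda$ depends only on $[Y_L]$. So $\Phi_i^{a-1}$ and $\Phi_i^a$ are given by the same polynomials in $\phi$ for $L$ and for $L'$. For the last assertion, replace $\phi$ with $c_1$.
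\end{proof}

\subsection{Two examples}

The next examples show that two simpler systems of invariants are not complete.

\begin{example}[Generic ranks]\label{ex: ranks}
Let $L$ be a space of diagonal $n\times n$ matrices containing an invertible matrix. A general element of $L\otimes M$ is block diagonal, and each of its $n$ blocks is a general element of $M$. So the maximal rank in $L\otimes M$ does not depend on $L$.
\end{example}

\begin{example}[Degrees]\label{ex: degrees}
Let $L=\bbC I_{e_1}\oplus\bbC I_{e_2}\oplus\bbC I_{e_3}$ and $b=\dim M$. Then $Y_{L\otimes M}$ is $Y_M^3$ with the polarisation $\calO(e_1,e_2,e_3)$, so
\[
\deg Y_{L\otimes M}=\frac{(3b)!}{(b!)^3}\,(e_1e_2e_3)^b\,(\deg Y_M)^3.
\]
The triples $(1,6,6)$ and $(2,2,9)$ give spaces of $13\times13$ matrices with equal degrees for all $M$. They are not equivalent, since only the first contains a matrix of rank one.
\end{example}

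\section{Direct summands at infinity}

Let $U$ be a block with left almost split morphism $f$. For a tuple $X$ over $\bbK$, set
\[
S_U(X)=\Hom(U,P(X))/H_f(X).
\]
Every morphism $U\to P(X)$ lands in a finite dimensional summand, so $H_f(X)$ consists of the morphisms that are not split monomorphisms. Thus $S_U(X)\neq0$ exactly when $U$ is a direct summand of $P(X)$. The $\calO$-module $S_U(X)$ has finite length, and it vanishes if $X$ is integral.

In general a summand of $P(X)$ can be much larger than the matrices $X_i$. The main result of this section is that thickened summands come from degenerations. In its statement, the blocks are arbitrary.

\begin{theorem}\label{thm: summands}
Let $B=\bigoplus B_j^{\oplus r_j}$, where the $B_j$ are pairwise non-isomorphic blocks in $a$ variables and $\dim V_B\leq2n$. Let $X=(X',X'')$ be a pair of $a$-tuples in $\Hom(V_0,W_0)\otimes\bbK$, where $\dim V_0\leq n$. Suppose that $S_{B_j\otimes R}(X)$ needs at least $r_j$ generators for every $j$. Then there are matrices $g,h$ over a finite extension of $\bbK$ such that
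\[
gX'h\to B .
\]
In particular, $\dim V_B\leq\dim V_0$ and $\dim W_B\leq\dim W_0$.
\end{theorem}

The proof uses two lemmas. The first expresses $B\otimes R$ in terms of $X'$, up to a factor $\omega$ and an integral error. The second makes this factor large enough that dividing by it kills the error.

Set $U=B\otimes R$ and $E=\End(B)$, so that $\End(U)=E\otimes R$. Write $E=E_0\oplus J$, where $E_0=\prod\Mat_{r_j}$ and $J$ is the radical. Since $E$ acts faithfully on $V_B$, we have $J^{2n}=0$.

\begin{lemma}\label{lem: polar part}
There are integral matrices $\tilde g,\tilde h$ and an element $\omega\in E\otimes R\otimes\bbK/\calO$ such that:
\begin{enumerate}
\item $\tilde gX_i'\tilde h\equiv(B^i\otimes1)\,\omega$ modulo integral matrices, for every $i$;
\item $\omega\equiv s^{-1}$ modulo $J$ and $t$;
\item $F\omega=0$ for some monic polynomial $F\in\calO[t]$ of degree $n$.
\end{enumerate}
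\end{lemma}

\begin{proof}
For each $j$, choose $r_j$ morphisms $B_j\otimes R\to P(X)$ whose classes are linearly independent in the socle of $S_{B_j\otimes R}(X)$. Together they define $h:U\to P(X)$. A morphism from a block is a split monomorphism exactly when its composition with some morphism back to the block has $\chi\neq0$. We can therefore choose dual morphisms, which define $g:P(X)\to U$. Modulo the radical $(J,t)$ of $\End(U)$, we have $gh\equiv1$ and $gs^\ell h\equiv0$ for $\ell\geq1$. For large $\ell$ the endomorphism $gs^\ell h$ vanishes on $W_U$, so it is zero. Hence
\[
\omega=\textstyle\sum_{\ell\geq0}(gs^\ell h)\,s^{-\ell-1}
\]
is well defined and satisfies (2).

Let $\tilde h\in\Hom(V_U,V_0)\otimes\calO$ be the first component of $h$. The residue pairing identifies the dual of $\bbK/\calO$ with $\calO$. So the second component of $g$ is $\res\circ\,\tilde g$ for an integral $\tilde g\in\Hom(W_0,W_U)\otimes\calO$. Then $\res(s^\ell\tilde gX'_i\tilde h)=(B^i\otimes1)(gs^\ell h)$ for all $\ell\geq0$, which is (1).

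Consider the image of $((B^i\otimes1)\omega)_i:V_U\otimes\calO\to W_U^a\otimes\bbK/\calO$. It is stable under $t$. By (1) it is a submodule of a quotient of $V_0\otimes\calO$, so it is generated by $n$ elements over $\calO$. By Cayley--Hamilton, a monic $F$ of degree $n$ annihilates it. The $B^i$ have no common kernel, so $F\omega=0$.
\end{proof}

\begin{lemma}\label{lem: inversion}
Suppose $\omega$ satisfies \textup{(2)} and \textup{(3)}. There are a finite extension $\bbK'$ of $\bbK$, with valuation ring $\calO'$, and elements $x,y\in E\otimes R\otimes\calO'$ with the following property. The coefficient of $t^{N-1}$ in $x\omega y$ has an invertible lift $\Omega\in E\otimes\bbK'$ such that $\ord\Omega^{-1}>0$.
\end{lemma}

\begin{proof}
Write $[t^\ell]$ for the coefficient of $t^\ell$. After adding a high power of $s$ to $F$, we may assume $F(0)\neq0$. Let $\bbK'$ be a splitting field of $F$, with uniformiser $\varpi$. Factor $F=\prod_\lambda F_\lambda$ by grouping together the roots of equal order. Choose a root $\tau_\lambda$ of $F_\lambda$, and set $\delta_\lambda=\ord\tau_\lambda\geq0$.

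\emph{Separating the orders.} If two roots $\tau,\tau'$ have different orders, then
\[
t=\frac{\tau'}{\tau'-\tau}(t-\tau)-\frac{\tau}{\tau'-\tau}(t-\tau'),
\]
and both fractions are integral. So for $\lambda\neq\lambda'$ the ideal $(F_\lambda,F_{\lambda'})$ of $\calO'[t]$ contains $t^{\deg F_\lambda\deg F_{\lambda'}}$. The product of these ideals over all pairs lies in the ideal generated by the $F/F_\lambda$. With $\mu=n^2$, we can therefore write $t^\mu=\sum\epsilon_\lambda$, where $\epsilon_\lambda$ is a multiple of $F/F_\lambda$. Set $\omega_\lambda=\epsilon_\lambda^2\omega$. Then
\begin{equation}\label{eq: partial fractions}
\epsilon_\lambda\epsilon_{\lambda'}\omega=0\quad(\lambda\neq\lambda'),\qquad \textstyle\sum_\lambda\omega_\lambda=t^{2\mu}\omega,\qquad F_\lambda\omega_\lambda=0.
\end{equation}

\emph{Comparing two coefficients.} Let $k=N-1-2\mu$. After rescaling, $F_\lambda$ is a monic integral polynomial in $t/\tau_\lambda$ of degree at most $n$. Division with remainder gives $t^k\equiv\tau_\lambda^{k-n}G_\lambda$ modulo $F_\lambda$, with $G_\lambda\in\calO'[t]$. Choose a lift $\Omega_\lambda\in E\otimes\bbK'$ of $[t^{N-1}]G_\lambda\omega_\lambda$. Then $\Theta_\lambda=\tau_\lambda^{k-n}\Omega_\lambda$ is a lift of $[t^{2\mu}]\omega_\lambda$. From $F_\lambda\omega_\lambda=0$ we get $F_\lambda(0)^{\ell+1}[t^\ell]\omega_\lambda=0$ by induction on $\ell$. Therefore
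\begin{equation}\label{eq: pole bound}
\ord\Theta_\lambda\geq-(2\mu+1)n\,\delta_\lambda .
\end{equation}

\emph{The semisimple part.} By \eqref{eq: partial fractions}, we have $\sum\Theta_\lambda\equiv s^{-1}$ modulo $J$ and integral elements. Fix a factor $\Mat_r$ of $E_0$. For a matrix in $\Mat_r(\bbK')$, the number of Smith invariants of negative order is the minimal number of generators of the image of $(\calO')^r$ in $(\bbK'/\calO')^r$. This number is subadditive, and it equals $r$ for $s^{-1}$. So its values on the components of the $\Theta_\lambda$ add up to at least $r$. Apply the Smith normal form in every factor, select $r$ of these invariants, and rescale them. We obtain orthogonal idempotents $1_\lambda\in E_0$ with sum $1$, and elements $x_\lambda\in1_\lambda E_0\otimes\calO'$ and $y_\lambda\in E_01_\lambda\otimes\calO'$, such that
\[
x_\lambda\Theta_\lambda y_\lambda=\varpi^{-1}1_\lambda+z_\lambda,\qquad z_\lambda\in1_\lambda J1_\lambda\otimes\bbK'.
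\]
The inverse of this element in $1_\lambda E1_\lambda\otimes\bbK'$ is $\varpi\sum_{\ell<2n}(-\varpi z_\lambda)^\ell$. By \eqref{eq: pole bound}, the inverse of $x_\lambda\Omega_\lambda y_\lambda$ has order greater than
\[
\bigl(k-n-2n^2(2\mu+1)\bigr)\delta_\lambda=(6n^4-4n^2-n-1)\,\delta_\lambda\geq0 .
\]

Finally, set $x=\sum x_\lambda G_\lambda\epsilon_\lambda$ and $y=\sum y_\lambda\epsilon_\lambda$. By \eqref{eq: partial fractions}, we have $x\omega y=\sum x_\lambda G_\lambda\omega_\lambda y_\lambda$. The lift $\Omega=\sum x_\lambda\Omega_\lambda y_\lambda$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: summands}]
The elements $x,y$ act as endomorphisms of $U\otimes\calO'$, so Lemma~\ref{lem: polar part} gives $x\tilde gX'_i\tilde hy\equiv(B^i\otimes1)\,x\omega y$. Restrict both sides to $V_B\otimes1$ and take the coefficient of $t^{N-1}$. We obtain matrices $g,h_0$ such that $gX'h_0-B\Omega$ is integral. Then $h=h_0\Omega^{-1}$ satisfies $gX'h\to B$.

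The maps of $B$ have no common kernel and their images span $W_B$. These conditions are open, so they hold for $gX'h$. Hence $h$ is injective and $g$ is surjective.
\end{proof}

\section{Intersection theory of summand sheaves}

\subsection{Summand sheaves}

We now use two groups of variables, $X$ and $Z=(Z_l)$. Let $U$ be a block in the variables $X$, with left almost split morphism $f:U\to U^\sharp$. Regard both modules as modules in all the variables. Let $U\langle l\rangle$ be the quotient of $U$ by the relations $Z_lV_U=0$. For a nonempty set $I$ of indices, let $f_I$ be the map from $U$ to the pushout of the morphisms $U\to U^\sharp\oplus U\langle l\rangle$, $l\in I$. Along an arc,
\begin{equation}\label{eq: HfI}
H_{f_I}=\bigcap_{l\in I}\Bigl(H_f+\{h\in\Hom(U,P(X)) : Z_lh\text{ is integral}\}\Bigr).
\end{equation}
Since $f$ factors through $f_I$, there are maps of bundles $\calH_f\to\calH_{f_I}\to\calH_U$. They are isomorphisms wherever $X$ is regular.

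\begin{definition}
The \emph{summand sheaf} is $\calF_{U,I}=\calH_{f_I}/\calH_f$. Its divisor $D_{U,I}$ is the zero divisor of the determinant of $\calH_f\to\calH_{f_I}$, and it has class $c_1(\calF_{U,I})$.
\end{definition}

By Lemma~\ref{lem: bundles}, $\phi(\calF_{U,I})$ is a test class. The pullback of $\calF_{U,I}$ to an arc is a submodule of $S_U(X)$, and its length is the order of $D_{U,I}$ along the arc.

\begin{example}\label{ex: model}
Take scalar variables $x,z$, and let $U=(\bbC\xrightarrow{1}\bbC)$, so that $U^\sharp=(\bbC\to0)$. A model is the blow-up of $\bbP^1\times\bbP^1$ at $(\infty,\infty)$. Let $G$ be the exceptional curve and $D$ the strict transform of $\{x=\infty\}$. The summand sheaf is $\calF=\calO(-G)/\calO(-G-D)$, with $c_1^2=-1$ and $\ch_2=-\frac12$. For $L=\bbC I_e$ it is replaced by $\calF^{\oplus e}$, and
\[
\int\bigl(\phi(\calF^{\oplus e})^2-2c\,\phi(\calF^{\oplus e})\bigr)=-e(e-c).
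\]
This number vanishes exactly when the multiplicity $e$ equals $c$.
\end{example}

The relation between $c_1^2$ and $\ch_2$ in this example is general. To prove it we use a consequence of Bertini's theorem: multiplying by $\Phi_l^{a-1}$ amounts to letting $Z_l$ range over the normalisation $C_l$ of a general curve section of $Y_L$.

\begin{lemma}\label{lem: private}
Let all the variables range over $L$, let $\calF=\calF^j_{U,I}$, and let $l\in I$. Let $\beta$ be a polynomial in the Chern classes of bundles that do not involve $Z_l$. Then:
\begin{enumerate}
\item $\int c_1(\calF)\,\Phi_l^{a-1}\beta=0$;
\item if $S_U(\pi_jX)$ is cyclic for every arc, then $\int2\ch_2(\calF)\,\Phi_l^{a-1}\beta=\int c_1(\calF)^2\,\Phi_l^{a-1}\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calX$ be a smooth model for the variables other than $Z_l$, and let $\pi:\calY\to\calX$ be a smooth model of $\calX\times C_l$. Let $D_0\subset\calX$ be the divisor of the determinant of $\calH^j_f\to\calH^j_U$. The divisor $D$ of $\calF$ satisfies $0\leq D\leq\pi^*D_0$. Since $\dim D>\dim D_0$, the cycle $\pi_*[D]$ on $D_0$ is zero. This gives (1).

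In case (2), the fibres of $\calH^j_U/\calH^j_f$ have dimension at most one, so this sheaf is a line bundle $\calL$ on $D_0$. Its quotient $\calH^j_U/\calH^j_{f_I}$ on $\calY$ is the restriction of $\pi^*\calL$ to $\pi^*D_0-D$. For a line bundle on an effective Cartier divisor $G$, Riemann--Roch \cite[Cor.~18.3.1]{Ful} gives $\ch_2=c_1\cap[G]-\frac12G^2$. Applying this to both sheaves and subtracting, we get
\[
\ch_2(\calF)=\tfrac12D^2+c_1\bigl(\pi^*(\calL(-D_0))\bigr)\cap[D].
\]
The last term has zero pushforward by the projection formula.
\end{proof}

\subsection{Trees of blocks}

Call two blocks $B_j,B_k$ of $L$ \emph{adjacent} if $\pi_j$ and $\pi_k$ have poles along a common prime divisor of the normalisation of $Y_L$. Each block is adjacent to itself. A general curve section meets every prime divisor away from the indeterminacy loci, so adjacent blocks have a common pole on each $C_l$.

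\begin{lemma}\label{lem: components}
For each connected component $\alpha$ of the adjacency graph, let $L_\alpha$ be the image of $L$ under $(\pi_j)_{j\in\alpha}$. Then $L\to\bigoplus_\alpha L_\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is injective. If it is not surjective, there are linear forms $\lambda_\alpha\in L_\alpha^*$, not all zero, whose sum vanishes on $L$. A nonzero $\lambda_\alpha$ has a pole along some prime divisor. Then so does another $\lambda_\beta$, and a block in $\alpha$ is adjacent to a block in $\beta$. This is a contradiction.
\end{proof}

Fix nonempty sets $\sfC_j\subseteq\{0,\dots,n\}\setminus\{e_j\}$, to be specified in Section~\ref{subsec: conclusion}. For each component $\alpha$, choose a tree $\sfT_\alpha$ on the vertex set $\{(j,c):j\in\alpha,\ c\in\sfC_j\}$ whose edges join only vertices with adjacent blocks.

Take variables $X=(X_1,\dots,X_{2a})$ and $Z=(Z_1,\dots,Z_q)$, where $q=2n^2$. For each $\alpha$ separately, assign distinct variables $Z_l$ to the vertices and to the edges of $\sfT_\alpha$. For a vertex $v=(j,c)$, let $I(v)$ index the variable of $v$ and the variables of the edges at $v$. Set
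\[
\calF_v=\calF_{U_j,I(v)},\qquad D_v=D_{U_j,I(v)},\qquad \gamma_\alpha=\prod_{l\text{ assigned}}\Phi_l^{a-1}\prod_{l\text{ unassigned}}\Phi_l^{a}.
\]
The \emph{standard curve} $\bbA^1\subset L^{2a}$, with coordinate $1/t$, is
\[
X(t)=(t^{-N}X^0,\ t^{1-N}X^0).
\]

\begin{theorem}\label{thm: tree}
Let $X$ range over the standard curve. Then, for every component $\alpha$,
\[
\int_{\bbA^1\times L^q}\gamma_\alpha\prod_{v=(j,c)\in\sfT_\alpha}(D_v^j)^2\neq0 .
\]
\end{theorem}

For the proof we first compute the divisors $D_v^j$ and then integrate out one variable at a time. We identify a Cartier divisor with its pullbacks to higher models. For effective Cartier divisors $G,G'$, let $\min(G,G')$ be the exceptional divisor of the blow-up of $G\cap G'$. Its order along any arc is the minimum of the two orders. This operation extends to $\bbQ$-Cartier divisors, and it also defines $\max(G,G')$ and $G_+=\max(G,0)$.

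\begin{lemma}\label{lem: standard curve}
Let $\Delta=\{t=0\}\subset\bbP^1$. There are effective divisors $\nu_{jl}$ on $C_l$, supported exactly at the poles of $\pi_j$, such that on a model of $\bbP^1\times\prod C_l$
\[
D^j_{U_j,I}=\bigl(\Delta-\max_{l\in I}\nu_{jl}\bigr)_+ .
\]
\end{lemma}

\begin{proof}
Let $E=\End(B_j)$. Consider the sheaf of sections $\eta$ of $E\otimes\calO_{C_l}$ for which $\pi_j(Z_l)\eta$ is regular. Its image under $\chi$ is a nonzero ideal sheaf, which defines $\nu_{jl}$. Since $E$ is local, this ideal is trivial at a point exactly when $\eta$ can be chosen invertible there, that is, when $\pi_j$ has no pole. The construction commutes with flat base change.

We compare orders along an arc. Both sides have order zero unless $\ord t>0$, so assume this. Up to a summand with zero maps, $P(\pi_jX)$ is $B_j\otimes\calO/(t^N)$. A morphism from $U_j$ is given by its restrictions $h_i\in\End(V_j)\otimes\calO$ to the spaces $V_j\otimes t^i$. By Lemma~\ref{lem: thickening}, the condition on them is that
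\[
h_i\equiv t^i\eta\pmod{t^N}\qquad\text{for some }\eta\in E\otimes\calO .
\]
The $R$-module $\calO/(t^N)$ is free, so the morphism is a split monomorphism exactly when $\chi(\eta)\notin(t)$. Thus $\chi(\eta)$ identifies $S_{U_j}(\pi_jX)$ with $\calO/(t)$.

If $\pi_j(Z_l)\eta$ is integral, then the morphism $h_i=t^i\eta$ makes every $\pi_j(Z_l)h_i$ integral. Conversely, suppose that $\pi_j(Z_l)h_0$ is integral and $\chi(\eta)\notin(t)$. Since $\chi(\eta)^n\eta^{-1}$ is integral and $N\geq n$, we have $\ord(t^N\eta^{-1})>0$. So $h_0$ is $\eta$ times a matrix invertible over $\calO$, and $\pi_j(Z_l)\eta$ is integral. It follows that the $l$-th term of \eqref{eq: HfI} maps onto the ideal of $\calO/(t)$ generated by $s^{\ord\nu_{jl}}$. The intersection of these ideals has length $(\ord t-\max_l\ord\nu_{jl})_+$.
\end{proof}

In the next lemma, an equation $\pi_*\xi=\eta$ means that $\xi\cdot\pi^*\beta=\eta\cdot\beta$ for every product $\beta$ of divisors on models of $\calX$.

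\begin{lemma}\label{lem: pushforward}
Let $\calX$ be a projective variety, $C$ a smooth projective curve, and $\pi:\calX\times C\to\calX$ the projection. Let $\Delta,G$ be effective $\bbQ$-Cartier divisors on $\calX$, let $\nu=\sum\nu_z[z]$ and $\nu'=\sum\nu_z'[z]$ be effective divisors on $C$, and let $\rho,\rho'$ be positive rational numbers. Then
\begin{align}
\pi_*\bigl[(\Delta-\max(G,\nu))_+^{\,2}\bigr]&=-(\deg\nu)\,(\Delta-G)_+,\label{eq: loop}\\
\pi_*\bigl[(\rho\Delta-\max(G,\nu))_+\cdot(\rho'\Delta-\nu')_+\bigr]&=-\textstyle\sum_z\nu'_z\,(\rho_z\Delta-G)_+,\label{eq: edge}
\end{align}
where $z$ runs over the common points of $\nu$ and $\nu'$, and $\rho_z=\min(\rho,\rho'\nu_z/\nu'_z)$.
\end{lemma}

\begin{proof}
We first show that, for effective $H,H'$ on $\calX$,
\begin{equation}\label{eq: mixed}
\pi_*\bigl[\min(H,\nu)\cdot\min(H',\nu')\bigr]=-\textstyle\sum_z\min(\nu'_zH,\nu_zH').
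\end{equation}
Clear denominators, and replace $\calX$ with a smooth model on which $\beta$ and the right side are defined. The pushforward to $\calX\times C$ of the product on the left is a cycle of codimension two supported on $H\times\nu$. Let $u$ be a local equation of a component of $H$, let $h,h'$ be its coefficients in $H,H'$, and let $w$ be a coordinate at $z$. The coefficient of $\{u=w=0\}$ in the cycle is minus the mixed multiplicity of the ideals $(u^h,w^{\nu_z})$ and $(u^{h'},w^{\nu'_z})$. This multiplicity is the intersection number of general elements of the two ideals, namely $\min(h\nu_z',h'\nu_z)$. This proves \eqref{eq: mixed}.

Replacing $G$ with $\min(G,\rho\Delta)$ changes neither side of \eqref{eq: edge}, and likewise for \eqref{eq: loop} with $\rho=1$. So assume $G\leq\rho\Delta$. Then
\begin{align*}
(\rho\Delta-\max(G,\nu))_+&=(\rho\Delta-G)-\min(\rho\Delta,\nu)+\min(G,\nu),\\
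(\rho'\Delta-\nu')_+&=\rho'\Delta-\min(\rho'\Delta,\nu').
\end{align*}
All these terms have degree zero on a general fibre of $\pi$. Hence products involving a term pulled back from $\calX$ have zero pushforward. Applying \eqref{eq: mixed} to the remaining products gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: tree}]
Each unassigned variable contributes a factor $\deg Y_L$, and each assigned variable may be taken to range over $C_l$. Use Lemma~\ref{lem: standard curve}, and integrate out the variables of the vertices by \eqref{eq: loop}. Up to a nonzero factor, the integral becomes $\Xi(1,\dots,1)$, where
\[
\Xi(\rho)=\int\prod_{v=(j,c)}\bigl(\rho_v\Delta-\max_{l\text{ an edge at }v}\nu_{jl}\bigr)_+ .
\]
Here the integral is over a model of $\bbP^1\times\prod_{\text{edges}}C_l$, and an empty maximum is zero.

We claim that $(-1)^r\Xi(\rho)>0$ for all positive rational $\rho_v$, where $r$ is the number of edges. For a single vertex, $\Xi(\rho)=\rho$. Otherwise choose a leaf, and integrate out its edge by \eqref{eq: edge}. The result is a combination, with negative coefficients, of integrals of the same form for the tree without that leaf. The combination is not empty, because adjacent blocks have a common pole. The claim follows by induction.
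\end{proof}

\section{Recovering a tensor from Schubert classes}

We now attach to $L$ a number $\tau(L')$ which tests whether $L'$ is equivalent to $L$. Let $\calH$ be the direct sum of the bundles $\calH_U$, where $U$ runs over the coordinate modules for $(X,Z)$ and over the sources, targets and cokernels of the morphisms $f$ and $f_I$ used to define the sheaves $\calF_v$. Consider the test classes
\[
\omega_\alpha=\gamma_\alpha\prod_{v=(j,c)\in\sfT_\alpha}\bigl(\phi(\calF_v)^2-2c\,\phi(\calF_v)\bigr),\qquad \omega_0=(-\phi(\calH))^{aq+1}.
\]
Let $d=2a^2=\dim L^{2a}$, and choose integers $u_\alpha\geq1$ and $u_0\geq0$ with sum $d$. Multiply $u_0$ copies of $\omega_0$ and $u_\alpha$ copies of each $\omega_\alpha$. All the copies share the variables $X$, and each has its own variables $Z$. The \emph{test number} $\tau(L')$ is the integral of this product over $(L')^{2a}\times(L')^{qd}$.

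For a map $\sigma$ from the blocks of $L$ to those of $L'$, define $\tau_\sigma(L')$ in the same way from the classes
\[
\gamma_\alpha\prod_{v=(j,c)\in\sfT_\alpha}\bigl(D_v^{\sigma(j)}\bigr)^2\qquad\text{and}\qquad(-c_1(\calH))^{aq+1}.
\]
Both have degree $aq+1$, because a tree has one more vertex than it has edges.

\subsection{Expansion over matchings}

A \emph{matching} from $L$ to $L'$ is a bijection $\sigma$ between their sets of distinct blocks with two properties. First, $\dim V'_{\sigma(j)}=\dim V_j$ for every $j$. Second, over a finite extension $\bbK'$ of $\bbK$ there are a tuple $X'\in(L'\otimes\bbK')^a$ and matrices $g_j,h_j$ with
\begin{equation}\label{eq: matching}
g_j\,\pi'_{\sigma(j)}(X')\,h_j\to B_j\qquad\text{for every }j.
\end{equation}
Define the \emph{size} of $L$ to be the pair $(\sum_j\dim V_j,\,-p)$, and order sizes lexicographically. If a matching exists, then $L$ and $L'$ have the same size.

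\begin{proposition}\label{prop: expansion}
If the size of $L'$ is at most that of $L$, then
\[
\tau(L')=\sum_{\text{matchings }\sigma}\tau_\sigma(L')\prod_\alpha\prod_{(j,c)\in\sfT_\alpha}\bigl(e'_{\sigma(j)}(e'_{\sigma(j)}-c)\bigr)^{u_\alpha}.
\]
\end{proposition}

\begin{proof}
As in \eqref{eq: splitting}, on $L'$ we have $\calF_v=\bigoplus_k(\calF_v^k)^{\oplus e'_k}$. The factor of $\omega_\alpha$ at a vertex $v=(j,c)$ is
\[
-2c\,c_1(\calF_v)+\bigl(c_1(\calF_v)^2-2c\ch_2(\calF_v)\bigr)+(\text{terms of degree at least }3).
\]
In each copy of $\omega_\alpha$, the variable of $v$ occurs only in this factor and in $\gamma_\alpha$. So the term of degree one contributes nothing, by Lemma~\ref{lem: private}(1). The terms of lowest degree that remain already have the dimension as their total degree. We may therefore keep only the part of degree two at each vertex, and replace $\phi(\calH)$ with $c_1(\calH)$.

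Now expand the vertex factors into monomials in the classes $c_1(\calF_v^k)$ and $\ch_2(\calF_v^k)$, and consider a monomial with nonzero integral. Let $J_k$ be the set of $j$ for which some $\calF^k_{(j,c)}$ occurs in it. The sets $J_k$ cover $\{1,\dots,p\}$. On a smooth model, the Chern character of a sheaf vanishes off its support, so the supports of the sheaves that occur have a common point. An arc $X=(X',X'')$ through this point has $S_{U_j}(\pi'_kX)\neq0$ whenever $j\in J_k$. Apply Theorem~\ref{thm: summands} to $\pi_k'X$ and $\bigoplus_{j\in J_k}B_j$, for each $k$. We obtain
\[
\sum_j\dim V_j\leq\sum_k\sum_{j\in J_k}\dim V_j\leq\sum_k\dim V_k'\leq\sum_j\dim V_j .
\]
Equality holds throughout, so the $J_k$ are disjoint and nonempty, and $p'\leq p$. The hypothesis on sizes now gives $p'=p$. So $J_{\sigma(j)}=\{j\}$ for a bijection $\sigma$, and Theorem~\ref{thm: summands} shows that $\sigma$ is a matching.

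It remains to sum the monomials that belong to a given matching $\sigma$. With $k=\sigma(j)$, the factor at $v=(j,c)$ becomes
\[
(e'_k)^2c_1(\calF_v^k)^2-2c\,e'_k\ch_2(\calF^k_v).
\]
The module $S_{U_j}(\pi'_kX)$ is cyclic for every arc. Otherwise Theorem~\ref{thm: summands}, applied to $B_j^{\oplus2}$, would give $2\dim V_j\leq\dim V'_k=\dim V_j$. By Lemma~\ref{lem: private}(2), we may replace these factors one at a time with $e'_k(e'_k-c)(D_v^k)^2$.
\end{proof}

\subsection{The identity matching}\label{subsec: nonvanishing}

\begin{proposition}\label{prop: nonvanishing}
The exponents $u_\alpha\geq1$ and $u_0\geq0$ can be chosen so that $\tau_{\id}(L)\neq0$.
\end{proposition}

Theorem~\ref{thm: tree} concerns one special curve in $L^{2a}$, whereas $\tau_{\id}(L)$ is an integral over the whole space. We pass from one to the other by \cite[Thm.~D]{BFJ}: \emph{if $A,A'$ are nef and big classes on a smooth projective variety of dimension $r$, and the sequence $\log(A^i\cdot(A')^{r-i})$, $0\leq i\leq r$, is affine, then $A$ and $A'$ are numerically proportional.}

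\begin{proof}
\emph{A flat model.} Fix $\alpha$. The maps to Grassmannians that define the bundles $\calH^j$, $j\in\alpha$, embed $L_\alpha^{2a}\times L_\alpha^q$ in a product of Grassmannians. This embedding is equivariant for translations, where a matrix $Y$ acts by $(v,w)\mapsto(v,w+Yv)$. So the closures of the sets $\{X\}\times L_\alpha^q$ are translates of one another, and they define a morphism from $L_\alpha^{2a}$ to a Hilbert scheme. Choose a smooth model $\calX_\alpha\supset L_\alpha^{2a}$ to which it extends, and let $\calY_\alpha\to\calX_\alpha$ be the resulting flat family. By Lemma~\ref{lem: components}, the product
\[
\pi:\calY=\textstyle\prod\calY_\alpha\longrightarrow\calX=\prod\calX_\alpha
\]
is a model of the projection $L^{2a}\times L^q\to L^{2a}$. Define divisor classes on $\calX$ by
\[
\psi_\alpha=\pi_*\Bigl(\gamma_\alpha\prod_{v=(j,c)\in\sfT_\alpha}(D^j_v)^2\Bigr),\qquad A=\pi_*\bigl((-c_1(\calH))^{aq+1}\bigr).
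\]
The $d$-th fibre power of $\pi$ is flat with integral general fibre, so it is a model of $L^{2a}\times L^{qd}$. Flat base change and the projection formula give
\begin{equation}\label{eq: tau id}
\tau_{\id}(L)=A^{u_0}\cdot\textstyle\prod_\alpha\psi_\alpha^{u_\alpha}.
\end{equation}
By flatness again, the degree of such a pushforward on a smooth curve $C\to\calX$ is the corresponding integral over $\calY\times_\calX C$. Taking for $C$ the completion of the standard curve, we see from Theorem~\ref{thm: tree} that $\psi_\alpha$ is not numerically trivial.

\emph{Positivity.} The classes $-c_1(\calH_U^j)$, for the modules $U$ occurring in $\calH$, are nef on $\calY$. By restricting to curves, we see that every monomial of degree $aq+1$ in them has nef pushforward. The class $A$ is a combination of all these pushforwards with positive coefficients, while $\psi_\alpha$ is some linear combination of them. Moreover, $A$ dominates a positive multiple of the sum of the Pl\"ucker classes of the variables $X_i$, which is big. Hence $A$ and $A+\epsilon\psi_\alpha$ are nef and big for small $\epsilon>0$.

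\emph{Splitting.} The varieties $\calX_\alpha$ are rational, so $A=\sum A_\alpha$ with $A_\alpha$ pulled back from $\calX_\alpha$. The class $\psi_\alpha$ is also pulled back from $\calX_\alpha$. To see this, expand $\gamma_\alpha$ into products of classes from the factors $\calY_\beta$. Each resulting term of $\psi_\alpha$ is a product of classes from the $\calX_\beta$, of total degree one. Its factor from $\calX_\alpha$ has positive degree, because the divisors $D_v^j$ lie over the boundary of $\calX_\alpha$.

Let $d_\alpha=\dim\calX_\alpha$. By restriction to a general slice of the product, $A_\alpha$ and $A_\alpha+\epsilon\psi_\alpha$ are nef and big on $\calX_\alpha$. Suppose that $\psi_\alpha^u\cdot A_\alpha^{d_\alpha-u}=0$ for all $1\leq u\leq d_\alpha$. Then all the mixed intersection numbers of these two classes are equal. By \cite[Thm.~D]{BFJ} they are proportional, and so they are numerically equal, a contradiction. We can thus choose $u_\alpha\geq1$ with $\psi_\alpha^{u_\alpha}\cdot A_\alpha^{d_\alpha-u_\alpha}\neq0$. With $u_0=d-\sum u_\alpha$, the number \eqref{eq: tau id} is the product of these nonzero numbers and a multinomial coefficient.
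\end{proof}

\subsection{Separation of orbits}\label{subsec: conclusion}

\begin{proof}[Proof of Main Theorem~\ref{thm: orbits}]
The group $\GL(V)\times\GL(W)$ is connected, so (1) implies the other conditions. Clearly (2) implies (3).

Assume (3). After exchanging the two spaces, we may assume that the size of $L'$ is at most that of $L$. Take $\sfC_j=\{0,\dots,n\}\setminus\{e_j\}$, and choose the exponents as in Proposition~\ref{prop: nonvanishing}. The test number uses $2a+4a^2n^2$ variables, and $a\leq nm$. It involves polynomially many modules, and their dimensions are polynomial in $n+m$ by \eqref{eq: AR size} and the choice $N=10n^4$. So, for a suitable absolute constant $\kappa$, Lemma~\ref{lem: polarisation} gives $\tau(L')=\tau(L)$.

By the choice of the sets $\sfC_j$, a matching $\sigma$ has a nonzero coefficient in Proposition~\ref{prop: expansion} exactly when it preserves multiplicities, that is, when $e'_{\sigma(j)}=e_j$ for all $j$.

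We claim that $\tau(L)\neq0$. Let $\sigma$ be a matching from $L$ to itself that preserves multiplicities. By \eqref{eq: matching} we have $\dim W_{\sigma(j)}\geq\dim W_j$ for every $j$, so equality holds. After choosing identifications, both $(B_j)_j$ and $(B_{\sigma(j)})_j$ are points of $\bigoplus_j\Hom(V_j,W_j)^a$. The group $\GL_a\times\prod_j(\GL(V_j)\times\GL(W_j))$ acts on this space. The first point lies in the orbit closure of the second, by \eqref{eq: matching}. Their stabilisers are isomorphic, so their orbits have the same dimension and must coincide. Thus there is $\theta\in\GL(L)$ such that $\pi_{\sigma(j)}\circ\theta$ and $\pi_j$ differ by row and column operations, for every $j$.

Apply $\theta$ to every variable. This pulls $D_v^{\sigma(j)}$ back to $D_v^j$. It preserves $\gamma_\alpha$ and $c_1(\calH)$, by \eqref{eq: splitting} and because $e_{\sigma(j)}=e_j$. Hence $\tau_\sigma(L)=\tau_{\id}(L)$. By Proposition~\ref{prop: expansion}, $\tau(L)$ is the number of such matchings times a nonzero multiple of $\tau_{\id}(L)$. This proves the claim.

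It follows that $\tau(L')\neq0$, so there is a matching from $L$ to $L'$ that preserves multiplicities. Take the direct sum of the relations \eqref{eq: matching}, each repeated $e_j$ times, and add zero rows and columns. This shows that $L'$ degenerates to $L$. The matching also shows that the two spaces have the same size, so the argument applies with their roles exchanged. Thus $L$ degenerates to $L'$ as well, and (1) holds.

Finally, assume (4) and that every $e_j$ equals $1$. Take $\sfC_j=\{0\}$. Then the part of the test class that has top degree is a polynomial in first Chern classes. Lemma~\ref{lem: polarisation} gives $\tau(L')=\tau(L)$, and this number is nonzero by the argument above. So on a model for $L'$ the supports of the sheaves $\calF_v$ have a common point. An arc through it has $S_{U_j}(X)\neq0$ for every $j$. By Theorem~\ref{thm: summands} with $B=\bigoplus B_j$, the space $L'$ degenerates to $L$. By Lemma~\ref{lem: semicontinuity}, each class $[Y_{L'\otimes M}]-[Y_{L\otimes M}]$ is effective. It has degree zero, so it vanishes, and (2) holds.
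\end{proof}

\section{Orbit closures and border rank}\label{sec: closures}

Regard a tensor $T\in\bbC^a\otimes\bbC^n\otimes\bbC^m$ as an $n$-tuple of $a\times m$ matrices, and let $\Lambda_T$ be their span. Set $k=a+m+1$, and place these matrices in the upper right corner of $\Mat_k$. The \emph{bordered tensor} $T^+$ is the tuple formed by them and by all the matrix units outside the corner. It has $n^+=n+k^2-am$ members.

The span $\Lambda_T^+$ of $T^+$ consists of the matrices whose corner lies in $\Lambda_T$. It contains the identity. It also contains every matrix unit in row $a+1$ or in column $a+1$, so products of two of its elements span $\Mat_k$. Writing $T^+(v)=\sum v_iT_i^+$, we define
\[
L_T^+=\{v\mapsto\xi^{\mathsf t}\,T^+(v)\ :\ \xi\in\bbC^k\}\subseteq\Hom(\bbC^{n^+},\bbC^k).
\]
This space has dimension $k$ and depends continuously on $T$. Isomorphic tensors give equivalent spaces.

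Main Theorem~\ref{thm: closures} follows from two lemmas. The first says that bordering creates no new degenerations. The second converts equations into a noncommutative polynomial. Let $\calZ^+\subseteq\Mat_k^{n^+}$ be the closure of the union of the sets $(g\Lambda_T^+g')^{n^+}$, for $T\in\calZ$ and $g,g'\in\GL_k$.

\begin{lemma}\label{lem: bordering}
We have $T^+\in\calZ^+$ if and only if $T\in\calZ$.
\end{lemma}

\begin{proof}
One direction is clear. If $T^+\in\calZ^+$, then $\Lambda_T^+$ is contained in the limit, in a Grassmannian, of a sequence $g_i\Lambda_{T_i}^+g_i'$ with $T_i\in\calZ$. Take annihilators for the entrywise pairing. The annihilator of $\Lambda_T^+$ is the annihilator $\Lambda_T^\perp$ of $\Lambda_T$ inside the corner. So $\Lambda_T^\perp$ contains the limit $\Pi$ of the spaces $g_i^{-\mathsf t}\Lambda_{T_i}^\perp (g_i')^{-\mathsf t}$.

The projection onto the corner fixes $\Pi$, so it is injective on these spaces for large $i$. Hence $\Pi=\lim x_i\Lambda_{T_i}^\perp y_i$ with $x_i\in\Mat_a$ and $y_i\in\Mat_m$, which we may perturb to be invertible. Taking annihilators inside the corner, we get $\Lambda_T\subseteq\lim\Lambda_{T_i'}$ with $T_i'\in\calZ$. Every $n$-tuple from $\Lambda_{T_i'}$ lies in the closure of $\GL_n\cdot T_i'$, hence in $\calZ$. So $T\in\calZ$.
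\end{proof}

\begin{lemma}\label{lem: central}
There is a noncommutative polynomial $F$ with the following properties. If $T\in\calZ$, then $F$ vanishes on all tuples from $g\Lambda_T^+$, for every $g\in\GL_k$. If $T\notin\calZ$, then $F$ takes an invertible value on some tuple from $\Lambda_T^+$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ generate the ideal of $\calZ^+$ in the ring of conjugation invariants of $\Mat_k^{n^+}$. The tuple $T^+$ generates $\Mat_k$, so its conjugation orbit is closed \cite{Art}. If $T\notin\calZ$, this orbit is disjoint from $\calZ^+$ by Lemma~\ref{lem: bordering}. Invariants separate disjoint closed invariant sets, so $f_i(T^+)\neq0$ for some $i$.

Each $f_i$ is a polynomial in traces of words \cite{Pro}. By Razmyslov's theorem, there is a multilinear polynomial $c(u_1,\dots,u_{k^2};w)$, alternating in the $u_i$, whose values on $\Mat_k$ are scalar and not all zero \cite{Raz}, \cite[Sec.~1.4]{Row}. Left multiplication by $y$ has trace $k\tr(y)$ on $\Mat_k$, so
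\[
k\tr(y)\,c(u;w)=\textstyle\sum_i c(u_1,\dots,yu_i,\dots,u_{k^2};w).
\]
The right side is again multilinear and alternating in the $u_i$. By iterating, we see that $f_i(Y)\,c(u;w)$ is given on $\Mat_k$ by a noncommutative polynomial. Substitute a product of two new variables for each of the variables $u$ and $w$, and call the result $F_i$. By multilinearity, $c$ does not vanish identically on products of two elements of $\Lambda_T^+$.

Set $F=\sum_i z_iF_i$, with further new variables $z_i$. If $T\in\calZ$, each $F_i$ vanishes on $g\Lambda_T^+$. If $T\notin\calZ$, some $F_i$ takes a nonzero scalar value on $\Lambda_T^+$. We then set this $z_i$ equal to the identity and the others equal to zero.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm: closures}]
Let $Y_1,\dots,Y_b$ be the variables of $F$. By Higman's linearisation \cite[Prop.~2.1]{DKMV}, there are square matrices $S_0,\dots,S_b$, of some size $r$, such that $F(Y)$ is invertible exactly when $I\otimes S_0+\sum Y_i\otimes S_i$ is. For invertible $Y_0$, the matrix
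\[
S(Y)=\textstyle\sum_{i=0}^bY_i\otimes S_i
\]
is therefore invertible exactly when $F(Y_0^{-1}Y_1,\dots,Y_0^{-1}Y_b)$ is. By Lemma~\ref{lem: central}, $S(Y)$ is invertible for a general tuple from $\Lambda_T^+$ if and only if $T\notin\calZ$.

Let $M\subseteq\Hom(\bbC^{b+1},\bbC^r)$ be the space of maps $y\mapsto\eta^{\mathsf t}\sum y_iS_i$ with $\eta\in\bbC^r$. It has dimension $r$, because $S(Y)$ is invertible for some $Y$. So $\delta=kr$ is the rank of the quotient bundle on the Grassmannian containing $Y_{L_T^+\otimes M}$, and $\sigma_\delta$ is the class of the subspaces that contain a given vector $(v,w)$. By Kleiman's transversality theorem, $\sigma_\delta\cdot[Y_{L_T^+\otimes M}]$ counts the $X\in L_T^+\otimes M$ with $Xv=w$, for general $v$ and $w$. Write $v=(v_0,\dots,v_b)$ with $v_i\in\bbC^{n^+}$. The linear map $X\mapsto Xv$ has matrix $S(Y)$, where $Y_i=T^+(v_i)$. So the count is $0$ if $T\in\calZ$, and $1$ otherwise.

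For the last assertion, suppose that $T$ degenerates to $T'$. Then $L_T^+$ degenerates to $L_{T'}^+$, and Lemma~\ref{lem: semicontinuity} applies. If $T$ does not degenerate to $T'$, take for $\calZ$ the orbit closure of $T$. For the resulting $M$, the difference of the two classes has intersection number $-1$ with $\sigma_\delta$, so it is not effective.
\end{proof}

\subsection{Remaining questions}

We do not know whether the border can be removed from the degeneration criterion in Main Theorem~\ref{thm: closures}, as it can for equivalence. Nor do we have a polynomial bound on the size of $M$ in that theorem. Finally, the spaces in Example~\ref{ex: degrees} are direct sums, and they differ by rescaling the multiplicities of their summands. We do not know whether this is the only ambiguity left by the degrees.

\end{document}
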